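\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\M}{\mathcal M}
\newcommand{\ba}{\mathbf a}

\begin{document}

\title[Closures of Steinberg fibers of symmetric spaces]
{Equivariant closures of Steinberg fibers of symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ and $K$ be symmetric subgroups of a simply connected semisimple group $G$. We study the closures, in an arbitrary equivariant embedding of $G/H$, of the fibers of the quotient of $G/H$ by $K$. These closures are always Cohen-Macaulay, and in a smooth embedding they are local complete intersections. When $G/H$ has rank at least two, we give a necessary and sufficient condition on $H$ and $K$ for the boundary never to obstruct normality. Thomsen's theorem on closures of regular conjugacy classes is the case where $H$ and $K$ both equal the diagonal of a product.
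\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simply connected semisimple group over an algebraically closed field $k$, and let $H$ and $K$ be the fixed point groups of two involutions of $G$. An equivariant embedding of $G/H$ is a normal $G$-variety $X$ with an open orbit identified with $G/H$. The $K$-invariant functions on $G/H$ form a polynomial ring, so they define a map $\pi: G/H\to\mathbb A^r$. We call its fibers {\it Steinberg fibers}. For $K=H$ the map was studied by Richardson \cite{Ri}, and its general fiber is a single $H$-orbit.

If $G=G_1\times G_1$ and $H=K$ is the diagonal, the fibers are the closures of the regular conjugacy classes of $G_1$, and they are normal \cite{St}. Thomsen \cite{Th} proved, in positive characteristic, that their closures in every $X$ are normal and Cohen-Macaulay, and are local complete intersections if $X$ is smooth. Lynderup and Thomsen \cite{LyT} treated one special fiber for groups which are not simply connected, and He and Thomsen \cite{HT} described the boundary of twisted Steinberg fibers in the wonderful compactification. For other symmetric spaces, De Concini and Springer \cite{DS} constructed Frobenius splittings of wonderful compactifications, and Bao and Song \cite{BS3} recently proved strong $F$-regularity for a family of subvarieties of Schubert type in arbitrary embeddings.

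In this paper we extend Thomsen's theorem to all pairs $(H,K)$, in every characteristic other than $2$. Ordinary and twisted conjugacy classes are covered in characteristic $2$ as well. We prove that the closure of every Steinberg fiber in every embedding is Cohen-Macaulay, and that it is a local complete intersection if the embedding is smooth. Normality depends on an explicit condition (N) on the spherical weights of $H$ and $K$. If (N) holds, every normal fiber has normal closure in every embedding. If (N) fails and $G/H$ has rank at least two, there is a smooth embedding in which no fiber has normal closure. For instance, with $K=H$, the condition holds for $\mathrm{SL}_{2n}/\mathrm{Sp}_{2n}$ and $E_6/F_4$ and fails for $\mathrm{SL}_3/\mathrm{SO}_3$. Under a slightly stronger condition we also obtain compatible Frobenius splittings, and show that strong $F$-regularity passes from a fiber to its closure. These results are collected in Theorem \ref{main}. As an application we show that, in characteristic zero and for $K=H$, Thomsen's statement holds without change exactly when no restricted root has multiplicity one.

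The proofs use the filtration of coordinate rings by highest weights, due to Popov and Grosshans \cite{Gr}. It was applied to flatness of quotient maps by Panyushev \cite{Pa} (see also \cite{Av}) and, for twisted conjugation, by Xiao and Zhu \cite{XZ}. We use it to resolve the homogeneous coordinate ring of the closure by Cohen-Macaulay divisorial ideals. This requires no Frobenius splitting of the closure, and so it also applies when the closure is not normal.

\section{Notation}

Let $p\geq0$ be the characteristic of $k$. Fix a maximal torus $T$ and opposite Borel subgroups $B$ and $B^+$ containing it, the roots of $B$ being negative. The fundamental weight of a simple root $\alpha$ is $\omega_\alpha$, and $\rho=\sum\omega_\alpha$. The {\it coefficients} of a weight $\lambda$ are the numbers $\langle\lambda,\alpha^\vee\rangle$, and its {\it support} is the set of simple roots with nonzero coefficient. A dominant weight is {\it squarefree} if its coefficients are at most $1$.

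We write $\nu\leq\lambda$ if $\lambda-\nu$ is a nonnegative {\it rational} combination of simple roots. Thus $0\leq\lambda$ for every dominant $\lambda$. A {\it lower set} is a set of dominant weights which contains all dominant weights below any of its members. The {\it height} of $\lambda$ is its pairing with the sum of the positive coroots.

Put $\nabla(\lambda)=\mathrm H^0(G/B,\mathcal L(\lambda))$. This module has highest weight $\lambda$ if $\lambda$ is dominant, and is zero otherwise. The domain $A=\bigoplus_\lambda\nabla(\lambda)$ is generated by the $\nabla(\omega_\alpha)$. It is normal and Cohen-Macaulay, and strongly $F$-regular if $p>0$ (\cite[Ch.~3]{BK}, \cite[Sect.~3]{Ha}).

\subsection{Symmetric subgroups}

For $p\neq2$, a {\it symmetric subgroup} is the fixed point group of an involution of $G$. For $p=2$ we only admit the subgroups $\{(g,\sigma(g))\}$ of $G=G_1\times G_1$, with $\sigma$ an automorphism of $G_1$. A symmetric subgroup $H$ is connected and reductive, it has an open orbit in $G/B$, and $G/H$ is affine. We use three further known facts.

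\begin{enumerate}
\item[(S1)] Each $\nabla(\lambda)$ has a good filtration as an $H$-module \cite{vdK}.
\item[(S2)] The monoid $\Gamma(H)=\{\lambda:\nabla(\lambda)^H\neq0\}$ equals the set of weights of $B^+$-eigenvectors in $k[G/H]$. It is freely generated by weights with pairwise disjoint supports, each of the form $\omega_\alpha$, $\omega_\alpha+\omega_\beta$ or $2\omega_\alpha$. The generators $2\omega_\alpha$ correspond to the simple restricted roots of multiplicity one. This is Helgason's description; see \cite{CM}, and \cite{DS,BS1} for $p>0$.
\item[(S3)] A $G$-invariant discrete valuation $v$ of $k(G/H)$ is determined by its values on $B^+$-eigenfunctions. There is a rational dominant coweight $\mu$ such that $v$ has the value $-\langle\lambda,\mu\rangle$ on eigenfunctions of weight $\lambda$ \cite[Sect.~2]{BS2}.
\end{enumerate}
For the subgroups admitted when $p=2$, see \cite[Ch.~4 and 6]{BK}. The rank of $G/H$ is the rank of the lattice $\Lambda=\mathbb Z\Gamma(H)$.

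From now on $H$ and $K$ are symmetric subgroups and $S=G/H$. We choose $B^+$ so that $B^+H$ is open in $G$.

\subsection{Leading terms}\label{leading}

Let $\mathcal L$ be a $G$-linearized line bundle on $S$, given by a character $\chi$ of $H$. Put $E_n=\mathrm H^0(S,\mathcal L^n)\subseteq k[G]$ and $E=\bigoplus_{n\geq0}E_n$. By (S1),
$$\mathrm H^1(G,\nabla(\lambda)\otimes E_n)=\mathrm H^1(H,\nabla(\lambda)\otimes\chi^n)=0,$$
so $E_n$ has a good filtration. Each $\nabla(\lambda)$ occurs at most once, because $B^+H$ is open.

Let $\M$ be the monoid of pairs $m=(n,\lambda)$ such that $E_n$ contains a $B^+$-eigenvector $u_m$ of weight $\lambda$. We normalize by $u_m(1)=1$ and write $\lambda=\lambda(m)$. We identify $\lambda\in\Gamma(H)$ with $(0,\lambda)\in\M$. A {\it color} is a component $D$ of $G\setminus B^+H$. As $k[G]$ is factorial, $D$ is defined by a $B^+$-eigenvector, whose weight $\omega_D$ is dominant and nonzero. The order of $u_m$ along $D$ extends to a linear form $\ell_D$ on $\mathbb Z\M$, and
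\begin{equation}\label{colors}
\lambda(m)=\sum_D\ell_D(m)\omega_D .
\end{equation}
Inside $\mathbb Z\M$, the monoid $\M$ is defined by $n\geq0$ and the inequalities $\ell_D\geq0$.

For a lower set $\Pi$, let $(E_n)_\Pi$ be the largest submodule of $E_n$ whose dominant weights lie in $\Pi$. It has a good filtration, whose factors are the $\nabla(\lambda)$ with $\lambda\in\Pi$ and $(n,\lambda)\in\M$ \cite[II.4.16, II.A]{Ja}. In particular it is the sum of the modules $(E_n)_{\leq\lambda}$ for these $\lambda$. For $m=(n,\lambda)\in\M$ we have the {\it leading term} map
$$\ini:(E_n)_{\leq\lambda}\to\nabla(\lambda),$$
where $\ini(f)(g)\,u_m$ is the component of weight $\lambda$ of $g^{-1}f$. It is surjective with kernel $(E_n)_{<\lambda}$, and it commutes with products.

For a rational dominant coweight $\mu$ and nonzero $f\in E_n$, let $\deg_\mu f$ be the largest value of $\mu$ on the weights of the $G$-module generated by $f$. Order the weights totally by comparing first the value of $\mu$, then the height, and then lexicographically. This {\it $\mu$-order} is additive and refines $\leq$. Taking leading terms for it, and using that $A$ is a domain, gives $\deg_\mu(ff')=\deg_\mu f+\deg_\mu f'$.

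\subsection{The Steinberg map}\label{steinberg}

By (S2), the monoid $\Gamma(H)\cap\Gamma(K)$ is defined by requiring certain coefficients to be zero, even, or equal to each other. Hence it is freely generated by weights $\lambda_1,\dots,\lambda_r$ with disjoint supports and coefficients at most $2$.

By (S1), taking $K$-invariants is exact on modules with a good filtration. So a generator of the line $\nabla(\lambda_i)^K$ is the leading term of a $K$-invariant $f_i\in k[S]_{\leq\lambda_i}$. Comparing leading terms shows that the monomials in the $f_i$ form a basis of $k[S]^K$. The Steinberg map is
$$\pi=(f_1,\dots,f_r):S\to\mathbb A^r .$$
Fibers and their closures are taken scheme theoretically. The condition mentioned in the introduction is the following.

\begin{enumerate}
\item[(N)] Each $\lambda_i$ is a sum of distinct generators of $\Gamma(K)$. If a generator $2\omega_\alpha$ occurs in this sum, then no neighbor of $\alpha$ in the Dynkin diagram lies in the support of a $\lambda_{i'}$ with $i'\neq i$.
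\end{enumerate}
It holds whenever all the $\lambda_i$ are squarefree.

\section{Equivariant embeddings}

\subsection{Projective embeddings}\label{projective}

By Sumihiro's theorem, any embedding of $S$ is covered by $G$-stable open subsets of projective embeddings. Local questions therefore reduce to the projective case.

Let $X$ be a projective embedding with boundary divisors $X_j$, and let $\mathcal L$ be a very ample $G$-linearized line bundle on $X$. Apply Section \ref{leading} to $\mathcal L|_S$. By (S3) there are rational dominant coweights $\mu_j$ such that $\ord_{X_j}=-\deg_{\mu_j}$ on $k(S)$. Hence there are constants $c_j$ with
$$\ord_{X_j}f=nc_j-\deg_{\mu_j}f,\qquad f\in E_n\setminus\{0\}.$$
Put $b_j(n,\lambda)=nc_j-\langle\lambda,\mu_j\rangle$. This linear form is integral on $\mathbb Z\M$. As $X$ is normal,
$$R:=\bigoplus_{n\geq0}\mathrm H^0(X,\mathcal L^n)=\bigoplus_{n\geq0}(E_n)_{\Pi_n},$$
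where $\Pi_n$ is the lower set defined by the inequalities $b_j(n,\lambda)\geq0$.

\subsection{Embeddings with two orbits}\label{elementary}

The ring $A_H=\bigoplus_{\lambda\in\Gamma(H)}\nabla(\lambda)$ is a direct summand of $A$. Let $P\supseteq B$ be the parabolic subgroup whose simple roots are those orthogonal to $\Lambda$. Then $\Spec A_H$ has an open $G$-orbit $O$, which is a torsor over $G/P$ under the torus with character group $\Lambda$.

Call a rational coweight $\mu$ {\it primitive} if it is regular dominant and $\langle\Lambda,\mu\rangle=\mathbb Z$. For such a $\mu$ consider the graded algebra
$$\mathcal R_\mu=\bigoplus_{d\geq0}\{f\in k[S]:\deg_\mu f\leq d\}\,t^d .$$
We have $\mathcal R_\mu/(t)=A_H$ and $\mathcal R_\mu[t^{-1}]=k[S][t^{\pm1}]$. Hence $\mathcal R_\mu$ is finitely generated, and the open subset $Z_\mu=(S\times\mathbb G_m)\cup O$ of its spectrum is smooth over $\Spec k[t]$. Since $\langle\Lambda,\mu\rangle=\mathbb Z$, the grading defines a free action of $\mathbb G_m$ on $Z_\mu$. The quotient $X_\mu=Z_\mu/\mathbb G_m$ is a smooth embedding of $S$ with two orbits.

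\section{Frobenius splitting of $G/B$}\label{split}

Assume for the moment that $p>0$, and let $q=p^e$. Duality for the Frobenius morphism $F$ gives additive maps
$$\Tr:\nabla(q\lambda+2(q-1)\rho)\to\nabla(\lambda)$$
for all weights $\lambda$, with $\Tr(y^qx)=y\Tr(x)$. A section of $\nabla(2(p-1)\rho)$ is a Frobenius splitting if its trace is $1$. We recall two facts from \cite[Sect.~2.3]{BK} and \cite{LaT}. First, if $v_\alpha^\pm$ are highest and lowest weight vectors of $\nabla(\omega_\alpha)$, then $\prod_\alpha(v_\alpha^+v_\alpha^-)^{q-1}$ has nonzero trace. Second, every nonzero element of $\nabla((p-1)\rho)$ divides a Frobenius splitting.

Now let $p$ be arbitrary. We say that sections $\phi_1,\dots,\phi_r$ of line bundles on $G/B$ {\it meet properly} if any $d$ of them have a common zero locus of codimension $d$. They {\it meet reducedly} if, in addition, all these zero schemes are reduced. The local argument in the next proof is that of \cite{LyT}.

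\begin{Lemma}\label{squarefree}
Nonzero sections $\phi_i\in\nabla(\lambda_i)$, where the $\lambda_i$ are nonzero and squarefree with disjoint supports, meet reducedly. If $p>0$, then $(\phi_1\cdots\phi_r)^{p-1}$ divides a Frobenius splitting.
\end{Lemma}

\begin{proof}
Let $p>0$. The product of the $\phi_i$ divides a nonzero element of $\nabla(\rho)$, which gives the second assertion. So for each set $J$ of indices there is, locally on $G/B$, a $p^{-1}$-linear map $\theta$ with $\theta(y^p\Phi)=y$ for all $y$, where $\Phi=\prod_{i\in J}\phi_i^{p-1}$.

If $j\in J$ and $y\phi_j\in(\phi_i:i\in J\setminus j)$, then $y^p\Phi\in(\phi_i^p:i\in J\setminus j)$. Applying $\theta$ gives $y\in(\phi_i:i\in J\setminus j)$. In the same way, $y^p\in(\phi_i:i\in J)$ implies $y\in(\phi_i:i\in J)$. Hence the zero schemes are reduced and of the expected codimension.

If $p=0$, define the sections over a finitely generated subring of $k$ and choose a closed point at which they remain nonzero. The zero schemes are projective over this ring and flat along the chosen fiber. Both properties therefore pass to the geometric generic fiber.
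\end{proof}

\begin{Lemma}\label{cone}
Let $\phi_i\in\nabla(\lambda_i)$ meet properly, where the $\lambda_i$ are nonzero with disjoint supports. Then every subfamily is a regular sequence in $A$. If they meet reducedly, every subfamily generates a radical ideal.
\end{Lemma}

\begin{proof}
The variety $\Spec A$ is the multicone over $G/B\subseteq\prod_\alpha\mathbb P(\nabla(\omega_\alpha)^*)$. For a set $I$ of simple roots, let $O_I$ be the stratum where exactly the components indexed by $I$ vanish. It is a torus bundle over $G/P_I$, where $P_I$ has simple roots $I$, and its codimension is at least $2|I|$.

Among $d$ of the weights $\lambda_i$, at most $|I|$ have support meeting $I$. The sections belonging to the others descend to $G/P_I$ and meet properly there. So the common zeros of the $d$ sections in $O_I$ have codimension at least $d+|I|$ in $\Spec A$. As $A$ is Cohen-Macaulay, the sections form a regular sequence, and all associated points of the quotient lie in $O_\emptyset$. This proves both claims.
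\end{proof}

\section{Preliminary results}

\subsection{Admissible sequences}\label{admissible}

It is convenient to allow equations which are not invariant. Let $\lambda_1,\dots,\lambda_r$ be any nonzero elements of $\Gamma(H)$ with disjoint supports and coefficients at most $2$. A sequence of functions $g_i\in k[S]_{\leq\lambda_i}$ is {\it admissible} if the leading terms $\phi_i=\ini(g_i)\in\nabla(\lambda_i)$ meet properly on $G/B$.

Fix an admissible sequence. Let $Y^\circ\subseteq S$ be its zero scheme, and put $\bar E=E/(g_1,\dots,g_r)$. For $J\subseteq\{1,\dots,r\}$ put $\lambda_J=\sum_{i\in J}\lambda_i$. If $\Pi$ is a lower set, let $\Pi-\lambda_J$ be the lower set of dominant $\lambda$ with $\lambda+\lambda_J\in\Pi$.

By \eqref{colors}, each $\ell_D$ is nonzero on at most one $\lambda_i$. So for $m\in\M$ we have $m-\lambda_J\in\M$ if and only if $J$ is contained in
$$J(m)=\{i:m-\lambda_i\in\M\}.$$
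For $m=(n,\lambda)\in\M$ put
$$Q_m=\nabla(\lambda)\Big/\sum_{i\in J(m)}\phi_i\nabla(\lambda-\lambda_i),$$
and choose a subset $\mathcal B_m\subseteq(E_n)_{\leq\lambda}$ whose leading terms give a basis of $Q_m$.

\begin{Proposition}\label{koszul}
Let $\Pi$ be a lower set and $n\geq0$. The Koszul complex of $g_1,\dots,g_r$ with terms
$$C_d=\bigoplus_{|J|=d}(E_n)_{\Pi-\lambda_J}$$
is a resolution of the image of $(E_n)_\Pi$ in $\bar E_n$. The sets $\mathcal B_{(n,\lambda)}$ with $\lambda\in\Pi$ together give a basis of this image. In particular, $Y^\circ$ is nonempty of pure codimension $r$.
\end{Proposition}

\begin{proof}
Filter the summand of index $J$ by height, shifted by the height of $\lambda_J$. This filtration of the complex is exhaustive and bounded below. The associated graded complex is a direct sum over the $m=(n,\lambda)\in\M$ with $\lambda\in\Pi$. The summand of index $m$ has the terms $\nabla(\lambda-\lambda_J)$, $J\subseteq J(m)$. It is the part of degree $\lambda$ of the Koszul complex of $(\phi_i)_{i\in J(m)}$ on $A$, so it resolves $Q_m$ by Lemma \ref{cone}.

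Thus $C_\bullet$ is exact in positive degrees, and the given sets form a basis of $\mathrm H_0(C_\bullet)$. This applies also when $\Pi$ consists of all dominant weights, in which case $\mathrm H_0(C_\bullet)=\bar E_n$. Comparing bases shows that $\mathrm H_0(C_\bullet)\to\bar E_n$ is injective for every $\Pi$. The last assertion follows from the case $n=0$, since $Q_0=k$.
\end{proof}

\begin{Lemma}\label{double}
If $\ell_D(\lambda_i)\geq2$, then $\ell_D(\lambda_i)=2$, and there is a simple root $\alpha$ such that $\ell_D(m)=\langle\lambda(m),\alpha^\vee\rangle$ for all $m\in\mathbb Z\M$.
\end{Lemma}

\begin{proof}
Choose $\alpha$ in the support of $\omega_D$, and let $D'$ be any color with $\alpha$ in the support of $\omega_{D'}$. As $S$ is affine, the ideal of $D'/H$ in $k[S]$ contains a $B^+$-eigenvector. Hence $\ell_{D'}(\varpi)>0$ for some generator $\varpi$ of $\Gamma(H)$. This is the only generator whose support contains $\alpha$, so it occurs in $\lambda_i$, and $\ell_{D'}(\lambda_i)>0$. Since $\langle\lambda_i,\alpha^\vee\rangle\leq2$, formula \eqref{colors} forces $D'=D$, $\ell_D(\lambda_i)=2$ and $\langle\omega_D,\alpha^\vee\rangle=1$. The same formula then gives the last claim.
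\end{proof}

\subsection{Invariant divisors in $G/B$}

We return to the weights and functions of Section \ref{steinberg}. For $\ba\in\mathbb A^r$, the function $f_i-a_i$ lies in $k[S]_{\leq\lambda_i}$. Its leading term $\phi_i$ spans $\nabla(\lambda_i)^K$ and does not depend on $\ba$. The special role of the weights $2\omega_\alpha$ below is related to the multiplicities of orbit closures studied in \cite{Br}.

\begin{Proposition}\label{invariant}
The sequence $(f_i-a_i)$ is admissible. If {\rm(N)} holds, the $\phi_i$ meet reducedly. If {\rm(N)} fails, the zero scheme of $\phi_1,\dots,\phi_r$ is not generically reduced.
\end{Proposition}

\begin{proof}
Let $\varpi_j$ run through the generators of $\Gamma(K)$, and let $\psi_j$ span $\nabla(\varpi_j)^K$. The functions $g\mapsto\psi_j(g^{-1})$ are $B$-eigenvectors in $k[G/K]$. Their leading terms are lowest weight vectors of the modules $\nabla(-w_0\varpi_j)$, where $w_0$ is the longest element of the Weyl group. They are therefore monomials in disjoint sets of the $v_\alpha^-$, and they meet properly by Lemma \ref{squarefree}. Proposition \ref{koszul}, applied on $G/K$ to every subfamily, shows that the $\psi_j$ meet properly and have a common zero. Each $\phi_i$ is a monomial $\prod_j\psi_j^{n_{ij}}$, and different $\phi_i$ involve different $\psi_j$. This proves admissibility.

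Suppose that $\varpi_j=2\omega_\alpha$, so that $p\neq2$. On the fibers of $G/B\to G/P_\alpha$ the section $\psi_j$ is a binary quadratic form. Its discriminant $\delta_j$ is a $K$-invariant element of $\nabla(4\omega_\alpha-2\alpha)$. If $\delta_j$ were zero, the divisor of $\psi_j$ would have a double component, so $\psi_j=\psi^2$ with $\psi\in\nabla(\omega_\alpha)$. As $K$ is connected, $\psi$ would be invariant, which contradicts (S2). Hence $\delta_j$ is a nonzero multiple of a monomial in the $\psi_{j'}$. The support of $4\omega_\alpha-2\alpha$ is the set of neighbors of $\alpha$. So $\psi_{j'}$ divides $\delta_j$ exactly when the support of $\varpi_{j'}$ contains such a neighbor. In that case call $\{j,j'\}$ a {\it bad pair}.

Let $V_J$ be the zero scheme of $(\psi_j)_{j\in J}$. We claim that $V_J$ is generically reduced, or equivalently reduced, if and only if $J$ contains no bad pair. Notice that if $j\in J$ and $\varpi_j=2\omega_\alpha$, then $V_{J\setminus j}$ is the preimage of a subscheme $V'$ of $G/P_\alpha$.

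Assume that $J$ contains no bad pair. If all its weights are squarefree, Lemma \ref{squarefree} applies. Otherwise choose $j\in J$ with $\varpi_j=2\omega_\alpha$. By induction $V'$ is reduced. The factors of $\delta_j$ have indices outside $J$, so $\delta_j$ vanishes on no component of $V_J$. Thus $V_J\to V'$ is \'etale at all generic points, and $V_J$ is generically reduced.

Assume next that $J$ contains a bad pair $\{j,j'\}$ as above. Over the residue field of a generic point of $V'$, the quadratic form $\psi_j$ is nonzero and has discriminant zero. It defines a double point, so $V_J$ is not generically reduced. This proves the claim.

Finally, the zero locus of a subfamily of the $\phi_i$ is the union of the $V_J$ obtained by choosing one factor $\psi_j$ from each member. At a generic point of $V_J$ no other factor vanishes, so the zero scheme is defined there by the chosen powers $\psi_j^{n_{ij}}$. It is therefore generically reduced if and only if all these exponents equal $1$ and no such $J$ contains a bad pair. For the whole family this is condition (N), and (N) implies the same for every subfamily.
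\end{proof}

\section{Divisorial ideals on equivariant embeddings}

Let $X$ and $R$ be as in Section \ref{projective}, and let the $\lambda_i$ be as in Section \ref{admissible}. Put
$$R_J=\bigoplus_{n\geq0}(E_n)_{\Pi_n-\lambda_J}.$$
This is the ideal in $R$ of the effective divisor $\sum_j\langle\lambda_J,\mu_j\rangle X_j$, which need not be Cartier. We will exhibit a degeneration of $R_J$ as a summand of a Frobenius direct image. This way of bounding depth is familiar for toric varieties; see also \cite{PS}.

\begin{Proposition}\label{mcm}
Each $R_J$ is a maximal Cohen-Macaulay $R$-module.
\end{Proposition}

\begin{proof}
Put
$$M_J=\{m\in\M:b_j(m+\lambda_J)\geq0\text{ for all }j\},\qquad N_J=\bigoplus_{m\in M_J}\nabla(\lambda(m)).$$
For the height filtration, the associated graded ring of $R$ is $N_\emptyset$, and the associated graded module of $R_J$ is its nonzero ideal $N_J$. The Rees module is a flat graded deformation of $N_J$ with general fiber $R_J$. So it suffices to show that $N_J$ is maximal Cohen-Macaulay over $N_\emptyset$.

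Assume that $p>0$. The monoid $M_\emptyset$ is finitely generated and normal, so $k[M_\emptyset]$ is a direct summand of a polynomial ring. The ring $N_\emptyset$ is a direct summand of $A\otimes k[M_\emptyset]$, hence of a polynomial ring over $A$. It is therefore strongly $F$-regular, and in particular Cohen-Macaulay. It remains to show that $N_J$ is a direct summand of $F^e_*N_\emptyset$ for some $e$.

Choose $q=p^e$ larger than all the numbers $\langle\lambda_J,\mu_j\rangle$. The coefficients of $\lambda_J$ are at most $2$. Hence we may write a scalar multiple of $\prod_\alpha(v_\alpha^+v_\alpha^-)^{q-1}$ as $zz'$, with $z\in\nabla((q-1)\lambda_J)$ and $\Tr(zz')=1$. For $m\in\mathbb Z\M$ put $m'=qm+(q-1)\lambda_J$. Then
\begin{align*}
b_j(m')&=q\,b_j(m+\lambda_J)+\langle\lambda_J,\mu_j\rangle,\\
\ell_D(m')&=q\,\ell_D(m)+(q-1)\ell_D(\lambda_J).
\end{align*}
So $m\in M_J$ implies $m'\in M_\emptyset$. Conversely, suppose that $m'\in M_\emptyset$ and that $\lambda(m)$ is dominant. By integrality, the first formula gives $b_j(m+\lambda_J)\geq0$, and the second gives $\ell_D(m)\geq0$ whenever $\ell_D(\lambda_J)\leq1$. For the remaining colors, $\ell_D(m)\geq0$ by Lemma \ref{double}. Hence $m\in M_J$.

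Define $N_J\to F_*^eN_\emptyset$ by sending an element $x$ of degree $m$ to $x^qz$, in degree $m'$. In the other direction, send an element $y$ of degree $m'$ to $\Tr(z'y)\in\nabla(\lambda(m))$, and send to zero all degrees which are not of the form $m'$. By the previous paragraph this map takes values in $N_J$. Both maps are $N_\emptyset$-linear, and their composition is the identity of $N_J$.

If $p=0$, replace each $\nabla(\lambda)$ by the module of sections on the flag scheme over $\mathbb Z$, keeping the sets $M_J$. By Kempf vanishing this gives flat, finitely generated graded $\mathbb Z$-forms of $N_\emptyset$ and $N_J$ which commute with base change. The argument above applies to their reduction modulo any prime, and the Cohen-Macaulay property passes to the generic fiber.
\end{proof}

\section{Geometry of closures of Steinberg fibers}

In the first three subsections $g_1,\dots,g_r$ is any admissible sequence, and $Y$ is the closure of its zero scheme $Y^\circ$ in an embedding $X$. For $X$ projective, let $\bar R$ be the image of $R$ in $\bar E$. Then $Y=\operatorname{Proj}\bar R$.

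\subsection{The Cohen-Macaulay property}

\begin{Theorem}\label{cm}
The scheme $Y$ is Cohen-Macaulay, and it is a local complete intersection at smooth points of $X$. If $X$ is projective, then $\bar R$ is Cohen-Macaulay.
\end{Theorem}

\begin{proof}
We may assume that $X$ is projective. Proposition \ref{koszul} gives an exact sequence of graded $R$-modules
$$0\to R_{\{1,\dots,r\}}\to\cdots\to\bigoplus_iR_{\{i\}}\to R\to\bar R\to0 .$$
By Proposition \ref{mcm}, the depth of $\bar R$ is at least $\dim R-r$, which is its dimension. The sheaves associated with the $R_{\{i\}}$ are invertible on the smooth locus of $X$, so there the ideal of $Y$ is locally generated by $r$ elements.
\end{proof}

\subsection{Normality}

\begin{Theorem}\label{normal}
Assume that the $\phi_i$ meet reducedly. Then $Y$ is reduced, and it is normal if and only if $Y^\circ$ is normal.
\end{Theorem}

\begin{proof}
We may assume that $X$ is projective. Let $m\in\M$ and $N\geq1$. We first show that if $\phi\in\nabla(\lambda(m))$ is nonzero in $Q_m$, then $\phi^N$ is nonzero in $Q_{Nm}$. Otherwise Lemma \ref{cone} gives
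$$\phi\in\sum_{i\in J(Nm)}\phi_i\nabla(\lambda(m)-\lambda_i).$$
If $i\in J(Nm)\setminus J(m)$, there is a color with $0<\ell_D(m)<\ell_D(\lambda_i)$. By Lemma \ref{double} the weight $\lambda(m)-\lambda_i$ is then not dominant, and the corresponding term is zero. So $\phi$ vanishes in $Q_m$, a contradiction.

Expand a nonzero $x\in\bar E_n$ in the basis of Proposition \ref{koszul}, and let $m$ be the largest index which occurs, for some $\mu$-order. Leading terms are multiplicative, so by the above the index $Nm$ occurs in the expansion of $x^N$. In particular $\bar E$, and hence $Y$, is reduced.

Suppose that $x\notin\bar R$. Then some $b_j$ is negative on an index occurring in $x$. Taking $\mu=\mu_j$ we get $b_j(m)<0$, so $b_j(Nm)$ tends to $-\infty$. On the other hand, by Proposition \ref{koszul}, $b_j$ is bounded below on the indices occurring in any finitely generated $\bar R$-submodule of $\bar E$. Hence $x$ is not integral over $\bar R$. As integral closures of graded subrings are graded, $\bar R$ is integrally closed in $\bar E$.

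If $Y^\circ$ is normal, then so is $\bar E$, which is the coordinate ring of a line bundle over $Y^\circ$. Hence $\bar R$ and $Y$ are normal. The converse holds because $Y^\circ$ is open in $Y$.
\end{proof}

\begin{Theorem}\label{nonnormal}
Assume that $S$ has rank at least two. There is a smooth embedding $X$ such that $Y$ is not normal whenever the zero scheme of $\phi_1,\dots,\phi_r$ in $G/B$ is not generically reduced.
\end{Theorem}

\begin{proof}
The elements $\nu\geq0$ of $\Lambda$ form a finitely generated monoid. The regular dominant coweights restrict to an open cone of linear forms on $\Lambda$, all positive on the nonzero elements of this monoid. As the rank is at least two, a closed subcone with nonempty interior contains indivisible integral vectors of arbitrarily large length. So there is a primitive $\mu$ with $\langle\nu,\mu\rangle\geq2$ for all $\nu>0$ in $\Lambda$. Take $X=X_\mu$.

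For $\lambda\in\Gamma(H)$ and $f\in k[S]_{\leq\lambda}$, the class of $ft^{\langle\lambda,\mu\rangle}$ in $\mathcal R_\mu/(t^2)$ now depends only on $\ini(f)$. This defines a ring homomorphism $A_H\to\mathcal R_\mu/(t^2)$ which is a section of reduction modulo $t$. Hence
$$A_H[t]/(t^2)\simeq\mathcal R_\mu/(t^2),$$
and $\phi_i$ corresponds to $g_it^{\langle\lambda_i,\mu\rangle}$.

By Proposition \ref{koszul}, the elements $g_it^{\langle\lambda_i,\mu\rangle}$ generate the ideal of the preimage $\tilde Y$ of $Y$ in $Z_\mu$, and $t$ is not a zero divisor on $\tilde Y$. Let $V$ be the zero scheme of the $\phi_i$ in $O$. The subscheme $t^2=0$ of $\tilde Y$ is thus $V\times\Spec k[t]/(t^2)$. Both $O$ and $G/B$ are smooth over $G/P$, so $V$ has a nonreduced generic point. At that point the local ring of $\tilde Y$ has dimension one and embedding dimension at least two. Hence $\tilde Y$ is not normal, and neither is $Y$.
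\end{proof}

\subsection{Frobenius splitting of closures}

As in \cite{Th}, we lift a splitting from a flag variety in the boundary.

\begin{Theorem}\label{fregular}
Assume that $p>0$ and that the $\lambda_i$ are squarefree. Then $X$ is Frobenius split compatibly with $Y$. If $Y^\circ$ is strongly $F$-regular, then so is $Y$, and so is $\bar R$ when $X$ is projective.
\end{Theorem}

\begin{proof}
As $H$ is reductive, $S$ carries an invariant volume form $\Omega$. Define $\Psi:k[S]\to k[S]$ by $C(x\Omega)=\Psi(x)\Omega$, where $C$ is the Cartier operator. Write $\omega_{G/P}^{-1}=\mathcal L(\kappa)$.

Let $\mu$ be primitive. For a unique integer $c$, the form $t^c\Omega$ generates the relative canonical sheaf of $Z_\mu$ over $\Spec k[t]$. Its restriction to $O$ is a nonzero $G$-invariant element of degree $c$ in
$$\mathrm H^0(O,\omega_O)=\bigoplus_{\lambda\in\Lambda}\mathrm H^0(G/P,\mathcal L(\lambda-\kappa)).$$
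Hence $\kappa\in\Lambda$ and $c=\langle\kappa,\mu\rangle$. The form $\Theta=t^c\Omega\wedge dt/t$ generates $\omega_{Z_\mu}(O)$, and
\begin{equation}\label{cartier}
C\bigl(x\,t^{pd+(p-1)c}\,\Theta\bigr)=\Psi(x)\,t^d\,\Theta .
\end{equation}
The Cartier operator takes forms with a pole of order at most $p$ along $O$ to forms with at most a simple pole. So \eqref{cartier} gives
\begin{equation}\label{bound}
p\deg_\mu\Psi(x)\leq\deg_\mu x-(p-1)\langle\kappa,\mu\rangle .
\end{equation}
By scaling and continuity, this holds for every rational dominant $\mu$.

Put $\phi=\prod\phi_i$ and $\lambda=\sum\lambda_i$. By Lemma \ref{squarefree}, $G/B$ is split compatibly with the divisor of $\phi$, and by push forward so is $G/P$. The latter splitting has the form $\phi^{p-1}h_0$ with $h_0\in\nabla((p-1)(\kappa-\lambda))$ \cite[Sect.~1.4]{BK}. This weight is dominant and lies in $\Lambda$, hence in $\Gamma(H)$. So $h_0$ is the leading term of a function $h\in k[S]$. Define
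$$s(x)=\Psi\bigl((g_1\cdots g_r)^{p-1}hx\bigr).$$
This map preserves the ideal $(g_1,\dots,g_r)$, and $p\deg_\mu s(x)\leq\deg_\mu x$ by \eqref{bound}. In particular $s(1)$ is constant. Take residues along $O$ in \eqref{cartier} with $d=0$. Since $C$ commutes with residues, $s(1)$ is a nonzero multiple of the trace of $\phi^{p-1}h_0$ on $G/P$. After rescaling $h$ we have $s(1)=1$.

Extend $s$ to $k(S)$. By (S3), $p\ord_{X_j}s(x)\geq\ord_{X_j}x$ for every boundary divisor $X_j$. Hence $s$ is a Frobenius splitting of the normal variety $X$, compatible with $Y$.

For the last assertion we may assume that $X$ is projective. Then $s$ induces splittings of $E$ and $\bar E$, and the same inequality holds for homogeneous elements of $E$. If $Y^\circ$ is strongly $F$-regular, so is $\bar E$. For a nonzerodivisor $y\in\bar R$, choose a linear map $\theta:F^e_*\bar E\to\bar E$ with $\theta(y)=1$. The $\bar R$-module $\theta(F_*^e\bar R)$ is finitely generated. So for some $N$ it lies in the span of the images of homogeneous elements having order at least $-N$ along every $X_j$. If $p^{e'}>N$, then $s^{e'}\circ\theta$ maps $\bar R$ into $\bar R$ and sends $y$ to $1$. Thus $\bar R$, and hence $Y$, is strongly $F$-regular.
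\end{proof}

\subsection{The main theorem}

\begin{Theorem}\label{main}
Let $H$ and $K$ be symmetric subgroups of $G$. For an equivariant embedding $X$ of $G/H$ and $\ba\in\mathbb A^r$, let $Y_\ba$ be the closure of $\pi^{-1}(\ba)$ in $X$.
\begin{enumerate}
\item $Y_\ba$ is Cohen-Macaulay. If $X$ is smooth, it is a local complete intersection.
\item If {\rm(N)} holds, then $Y_\ba$ is reduced, and it is normal if and only if $\pi^{-1}(\ba)$ is normal.
\item If {\rm(N)} fails and $G/H$ has rank at least two, there is a smooth $X$ such that $Y_\ba$ is not normal for any $\ba$.
\item If $p>0$ and the $\lambda_i$ are squarefree, then $X$ is Frobenius split compatibly with $Y_\ba$. In this case $Y_\ba$ is strongly $F$-regular if and only if $\pi^{-1}(\ba)$ is.
\end{enumerate}
\end{Theorem}

\begin{proof}
Put $g_i=f_i-a_i$, and combine Proposition \ref{invariant} with Theorems \ref{cm}--\ref{fregular}.
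\end{proof}

\begin{Corollary}
Let $\sigma$ be an automorphism of a simply connected semisimple group $G_1$, in any characteristic. Consider a fiber of the quotient of $G_1$ by $\sigma$-twisted conjugation. Its closure in any equivariant embedding of $G_1$ is reduced and Cohen-Macaulay. The closure is a local complete intersection if the embedding is smooth, it is compatibly Frobenius split if $p>0$, and it is normal if the fiber is.
\end{Corollary}

\begin{proof}
Let $H$ be the diagonal of $G_1\times G_1$ and $K$ the graph of $\sigma$. The $\lambda_i$ are the pairs $(\omega,-w_0\omega)$, where $\omega$ is the sum of a $\sigma$-orbit of fundamental weights. They are squarefree.
\end{proof}

For $\sigma=1$ all fibers are normal by \cite{St}, and we recover the theorem of \cite{Th}.

\subsection{The case $K=H$}

Assume that $K=H$ and that $G/H$ is irreducible, that is, $G$ is almost simple or $G/H$ is an almost simple group. A general fiber of $\pi$ is then a single $H$-orbit \cite{Ri}.

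\begin{Corollary}\label{list}
If $G/H$ has rank one, or has no simple restricted root of multiplicity one, then every normal Steinberg fiber has normal closure in every embedding. In all other cases there is a smooth embedding in which no Steinberg fiber has normal closure.
\end{Corollary}

\begin{proof}
The $\lambda_i$ are the generators of $\Gamma(H)$. If $2\omega_\alpha$ is one of them, every neighbor of $\alpha$ lies in the support of another one, because the discriminant in the proof of Proposition \ref{invariant} is a nonzero invariant. So (N) fails exactly when there is such a generator and the rank is at least two.
\end{proof}

By the tables of restricted roots, the first case consists of the groups, the quadrics $\mathrm{Spin}_{n+1}/\mathrm{Spin}_n$ for $n\geq3$, the spaces
$$\mathrm{SL}_{2n}/\mathrm{Sp}_{2n},\quad\mathrm{Sp}_{2m+2n}/(\mathrm{Sp}_{2m}\times\mathrm{Sp}_{2n}),\quad E_6/F_4,\quad F_4/\mathrm{Spin}_9,$$
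and the following Hermitian spaces: $\mathrm{SL}_2/\mathrm{SO}_2$, $\mathrm{SL}_{m+n}/\mathrm S(\mathrm{GL}_m\times\mathrm{GL}_n)$ for $m\neq n$, type DIII with $G=\mathrm{Spin}_{4n+2}$, and type EIII. The spaces with no restricted root of multiplicity one are the non-Hermitian members of this list.

Normality of the fibers themselves is a question about nilpotent cones of symmetric pairs, which were studied by Sekiguchi \cite{Se}. We include a short argument for what we need.

\begin{Corollary}\label{verbatim}
Let $p=0$. The closures of all Steinberg fibers in all embeddings of $G/H$ are normal and Cohen-Macaulay if and only if no restricted root has multiplicity one.
\end{Corollary}

\begin{proof}
We use the following facts, which follow from \cite{Ri} and Luna's slice theorem. Each fiber contains finitely many $H$-orbits. For a maximal split torus $T'$, the map $x\mapsto\pi(xH)$ from $T'$ to $\mathbb A^r$ is finite and surjective. The reduced fiber through $xH$ is a homogeneous bundle, whose fiber is the nilpotent cone of a symmetric pair with restricted roots $\Sigma_x=\{\beta:\beta(x^2)=1\}$ and the same multiplicities $m_\beta$. This cone is a point if $\Sigma_x$ is empty. If $\Sigma_x$ spans a line, it is defined by a nondegenerate quadratic form in $1+\sum m_\beta$ variables, the sum being over the positive roots of $\Sigma_x$.

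If $m_\beta=1$, then $2\beta$ is not a restricted root, and we may choose $x$ with $\Sigma_x=\{\pm\beta\}$. The cone is a pair of lines, so the fiber is not normal.

Suppose now that all $m_\beta\geq2$. Then (N) holds, so the fibers are reduced, and it suffices to prove that they are normal. A fiber which is not normal is singular along an orbit of codimension one. Choose a smooth subvariety $W\subseteq S$ of dimension $r+1$ which meets this orbit transversally, and such that $H\times W\to S$ is smooth. The fibers of $\pi|_W$ are reduced curves. So each contains finitely many critical points of $\pi|_W$, and at such a point the fiber of $\pi$ is not normal.

The critical locus is nonempty and is locally defined by the maximal minors of an $r\times(r+1)$ matrix. Its dimension is therefore at least $r-1$, and so is the dimension of its image in $\mathbb A^r$. Hence there is a nonnormal fiber through a point $xH$ for which $\Sigma_x$ spans at most a line. But then the cone is a point or a quadric of rank at least three, which is normal. This is a contradiction.
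\end{proof}

\begin{Remark}
Two questions are left open. In positive characteristic we have not determined which special fibers of $\pi$ are normal, so Corollary \ref{verbatim} is proved only for $p=0$. Moreover, outside the group case a special fiber may be reducible. Theorem \ref{main} shows that the closure of the whole fiber is Cohen-Macaulay, and we do not know whether the closure of each irreducible component is.
\end{Remark}

\end{document}
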